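\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{fibering}{Fibering Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\as}{asdim}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Asymptotic property C for direct and free products]{A short proof of the stability of asymptotic property~C under direct and free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Nag\'orko proved that asymptotic property~C passes to direct products of metric spaces and to free products of uniformly discrete metric spaces. We give a short, self-contained proof. The free product, which is the longest part of their argument, is handled by one explicit cover, and discreteness is no longer needed. The direct product takes a few lines, by a reduced form of an argument of Satkiewicz. We also recover the results on countable groups.
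\end{abstract}

\maketitle

\section{Introduction}

Dranishnikov's asymptotic property~C \cite{Dr} is a large-scale counterpart of property~C in dimension theory. Its behavior under direct products was asked about in \cite{Pearl}, and its behavior under free products in \cite{BM}. The main result of Bell and Nag\'orko \cite{BN} is that it survives both operations. We reprove this with much less apparatus. The three theorems below are numbered as in \cite{BN}, and our main contribution is the proof of the third.

\begin{theorem}\label{thm:direct}
The direct product of two metric spaces with asymptotic property~C again has asymptotic property~C.
\end{theorem}

Bell and Nag\'orko, inspired by Rohm \cite{Rohm}, arrange the given scales in a two-dimensional array, cover the product by rectangles, and then put the families back into a sequence. Davila \cite{Davila} found the same proof independently. In an earlier preprint, Satkiewicz \cite[\S2.2]{Sat} deduces Theorem~\ref{thm:direct} from a fibering theorem, which he states in terms of well-founded trees and proves by cutting the scales into consecutive blocks. We use his blocks directly on rectangles, so that no array, reindexing, trees or fibering theorem is needed. For Theorem~\ref{thm:direct} taken alone this economy is our only gain, and we claim no new idea.

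\begin{theorem}\label{thm:groups}
Among countable groups with proper left-invariant metrics, the class of groups with asymptotic property~C
\begin{enumerate}
\item contains $G\times H$ whenever it contains $G$ and $H$;
\item contains $G*H$ whenever it contains $G$ and $H$;
\item contains $G$ whenever it contains a quotient $G/K$ with $\as K<\infty$.
\end{enumerate}
\end{theorem}

In \cite{BN}, item (2) is derived from (1), (3), and the freeness of the kernel of $G*H\to G\times H$. Here it is a special case of the next theorem, whose proof uses none of these.

\begin{theorem}\label{thm:free}
The free product of two pointed metric spaces with asymptotic property~C again has asymptotic property~C.
\end{theorem}

This is proved in \cite[\S6]{BN} when distances between distinct points are bounded away from zero. That proof sorts words by their last long letter, so the remainder of a word can have arbitrarily large norm. Controlling the remainders takes three further steps: uniform quasi-isometries from certain cones to trees, an inductive description of the $R$-connected components of cones, and a Decomposition Lemma \cite[Lemmas 6.8, 6.11 and 6.1]{BN}. Bell and Lawson \cite[\S6]{BL} follow the same plan for coarse spaces.

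We keep the idea of sorting words by one letter, but choose the letter at which the norm crosses a prescribed threshold. The remainder then has bounded norm. All three steps disappear, and the discreteness assumption goes with them. The thresholds come from the standard proof by annuli that trees have asymptotic dimension at most one \cite[Chapter~9]{Roe}. Explicit colorings were also used by Brodskiy and Higes \cite{BH} for the related problem of the Assouad--Nagata dimension of geodesic tree-graded spaces.

\section{Preliminaries}

A family $\cU$ of subsets of a metric space is \df{$R$-disjoint} if points taken from different members are always at distance greater than $R$. It is \df{uniformly bounded} if $\mesh\cU=\sup_{U\in\cU}\diam U$ is finite. We call a set \df{$R$-sparse} if it is the union of a uniformly bounded $R$-disjoint family. Such a set is also $R'$-sparse for all $R'\le R$. One writes $\as X\le n$ if, for every $R$, the space $X$ is a union of $n+1$ sets that are $R$-sparse.

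\begin{definition}
A \df{sequence of scales} is an infinite sequence $0<R_1\le R_2\le\cdots$. A metric space $X$ has \df{asymptotic property~C} if for every sequence of scales one can write $X=A_1\cup\dots\cup A_n$, for some $n\ge1$, so that each $A_j$ is $R_j$-sparse.
\end{definition}

Allowing arbitrary real sequences gives the same notion, since $R_j$ can be replaced by $\max\{1,R_1,\dots,R_j\}$. The property passes to subspaces.

A map $f$ is \df{uniformly expansive} if $d(f(z),f(z'))\le\rho(d(z,z'))$ for some positive non-decreasing function $\rho$.

A left-invariant metric on a countable group is proper exactly when its balls are finite, because a proper one is discrete by Baire's theorem. We write $\|g\|=d(1,g)$. For such metrics every homomorphism $f$ is uniformly expansive, with $\rho(t)=1+\max\{\|f(g)\|:\|g\|\le t\}$. Applying this to the identity map in both directions shows that asymptotic dimension and asymptotic property~C do not depend on the choice of metric.

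\section{Direct products inherit asymptotic property~C}

Give $X\times Y$ the metric $(d_X^2+d_Y^2)^{1/2}$. If $\cU$ and $\cV$ are $R$-disjoint families in $X$ and $Y$, then the rectangles $U\times V$ with $U\in\cU$ and $V\in\cV$ form an $R$-disjoint family of mesh at most $\mesh\cU+\mesh\cV$. So a product of two $R$-sparse sets is $R$-sparse.

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
Given scales $R_1\le R_2\le\cdots$, cover $X$ by sets $A_1,\dots,A_{n_1}$, then again by sets $A_{n_1+1},\dots,A_{n_2}$, and so on, with $A_j$ always $R_j$-sparse. This is possible because the unused scales always form a sequence of scales. Write $Y=B_1\cup\dots\cup B_m$, where $B_i$ is $R_{n_i}$-sparse. With $n_0=0$, the sets
\[
C_j=A_j\times B_i\qquad(1\le i\le m,\quad n_{i-1}<j\le n_i)
\]
cover $X\times Y$, and $C_j$ is $R_j$-sparse since $R_j\le R_{n_i}$.
\end{proof}

The product of two proper left-invariant metrics is proper and left-invariant, so this also proves Theorem~\ref{thm:groups}(1).

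\section{Fibering and group extensions}

This section is needed only for Theorem~\ref{thm:groups}(3). The lemma is found in \cite{Sat} and \cite{BN}. We use the formulation of the latter and the proof of the former.

\begin{definition}\label{def:fibers}
The \df{coarse fibers of $f\colon Z\to Y$ have uniform asymptotic property~C} if every sequence of scales admits a $k\ge1$ with the following property. For each $M$ there is a $D$ such that every $F\subset Z$ with $\diam f(F)\le M$ is covered by $k$ families of subsets of $F$ of mesh at most $D$, the $j$th of which is $R_j$-disjoint.
\end{definition}

\begin{fibering}
Suppose that $f\colon Z\to Y$ is uniformly expansive and that its coarse fibers have uniform asymptotic property~C. Then asymptotic property~C passes from $Y$ to $Z$.
\end{fibering}

\begin{proof}
Given scales $R_j$, put $n_0=0$ and $n_i=n_{i-1}+k_i$, where $k_i$ is supplied by Definition~\ref{def:fibers} for the tail $(R_j)_{j>n_{i-1}}$. Cover $Y$ by uniformly bounded families $\cV_1,\dots,\cV_m$, where $\cV_i$ is $\rho(R_{n_i})$-disjoint. The sets $f^{-1}(V)$ with $V\in\cV_i$ are then $R_{n_i}$-disjoint. Each is covered by $R_j$-disjoint families $\cU_j^V$ of its own subsets, $n_{i-1}<j\le n_i$, with a bound on the mesh that does not depend on $V$. Hence the families $\cU_j=\bigcup_{V\in\cV_i}\cU_j^V$ are uniformly bounded and $R_j$-disjoint, and $\cU_1,\dots,\cU_{n_m}$ together cover $Z$.
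\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(3)]
It suffices to check Definition~\ref{def:fibers} for the quotient map $f\colon G\to G/K$. Take $k=\as K+1$. Given $M$, lift the finitely many elements of $G/K$ of norm at most $M$, and let $c$ bound the norms of the lifts. Every point of $E=\{g:\|f(g)\|\le M\}$ is an element of $K$ times one of these lifts, so it lies within $c$ of a point of $K$. Cover $K$ by $k$ uniformly bounded $(R_k+2c)$-disjoint families, and replace each member by the union of the closed $c$-balls about its points. This gives $k$ uniformly bounded $R_k$-disjoint families that together cover $E$. If $\diam f(F)\le M$ and $g\in F$, then $F\subset gE$. So we may translate these families by $g$ and intersect their members with $F$.
\end{proof}

\section{Free products inherit asymptotic property~C}

\subsection{The space of words}

We recall the construction in \cite[\S6.2]{BN}. Let $(X,x_0)$ be a pointed metric space. Then $*X$ is the set of finite words whose letters lie in $X\setminus\{x_0\}$. Inside a word, the symbol $x_0$ is read as the empty word $\epsilon$. The \df{norm} of a word is $\|x_1\cdots x_l\|=\sum_i d(x_0,x_i)$.

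Given words $w$ and $w'$ with longest common prefix $p$, write $w=pyt$, where $y$ is the letter following $p$. If $w=p$, take $y=x_0$ and $t=\epsilon$. Write $w'=py't'$ in the same way. The metric on $*X$ is
\begin{equation}\label{eq:metric}
d(w,w')=\|t\|+d(y,y')+\|t'\|.
\end{equation}
In particular, for all words $u,v$ and all $x,x'\in X$,
\begin{equation}\label{eq:special}
d(u,uv)=\|v\|\qquad\text{and}\qquad d(ux,ux')=d(x,x').
\end{equation}

The wedge $X\vee Y$ is formed by identifying the base points, with $d(x,y)=d(x,x_0)+d(y_0,y)$ for $x\in X$ and $y\in Y$. The \df{free product} $X*Y$ is the subspace of $*(X\vee Y)$ consisting of the words whose letters come alternately from $X$ and from $Y$.

\subsection{An explicit cover}

Fix $r>0$. The \df{level} of a word $w$ is $k(w)=\lfloor\|w\|/r\rfloor$. Its \df{head} is its shortest prefix of norm at least $(k(w)-1)r$. Write the head as $u(w)x(w)$, where $x(w)$ is its last letter. If the head is empty, put $u(w)=\epsilon$ and $x(w)=x_0$. Since $\|w\|<(k(w)+1)r$, the part of $w$ after the head has norm less than $2r$, that is,
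\begin{equation}\label{eq:tail}
d\bigl(w,\,u(w)x(w)\bigr)<2r.
\end{equation}

\begin{lemma}\label{lem:heads}
If $d(w,w')\le r$ and the levels of $w$ and $w'$ have the same parity, then
\[
k(w)=k(w'),\qquad u(w)=u(w'),\qquad d(x(w),x(w'))\le d(w,w').
\]
\end{lemma}

\begin{proof}
The norm is the distance to $\epsilon$, so the two norms differ by at most $r$. The levels therefore differ by at most one, and by parity they have a common value $k$. Write $w=pyt$ and $w'=py't'$ as in \eqref{eq:metric}, so that $\|t\|,\|t'\|\le r$. If $\|p\|\ge(k-1)r$, then both heads are the same prefix of $p$, and we are done. Otherwise
\[
\|p\|<(k-1)r\le\|w\|-\|t\|=\|py\|,
\]
so $y$ is a letter and $py$ is the head of $w$. Likewise $y'$ is a letter and $py'$ is the head of $w'$. Thus $u(w)=u(w')=p$ and $d(x(w),x(w'))=d(y,y')\le d(w,w')$.
\end{proof}

\begin{theorem}\label{thm:words}
For every pointed metric space $X$ with asymptotic property~C, the space $*X$ has asymptotic property~C.
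\end{theorem}

\begin{proof}
Given scales $R_1\le R_2\le\cdots$, cover $X$ by uniformly bounded families $\cU_1,\dots,\cU_n$, where $\cU_j$ is $R_{2j}$-disjoint. Define levels and heads using $r=R_{2n}$. For an integer $k\ge0$, a word $u$ and a set $U\subset X$, let
\[
W(k,u,U)=\{w\in *X:\ k(w)=k,\ u(w)=u,\ x(w)\in U\}.
\]
By \eqref{eq:special} and \eqref{eq:tail}, this set has diameter at most $\diam U+4r$. Put the sets $W(k,u,U)$ with $U\in\cU_j$ into $\cW_{2j-1}$ when $k$ is odd, and into $\cW_{2j}$ when $k$ is even. The families $\cW_1,\dots,\cW_{2n}$ are uniformly bounded and together cover $*X$.

Suppose that $W(k,u,U)$ and $W(k',u',U')$, with $U,U'\in\cU_j$ and $k\equiv k'\pmod 2$, contain points $w$ and $w'$ at distance at most $R_{2j}$. Since $R_{2j}\le r$, Lemma~\ref{lem:heads} gives $k=k'$, $u=u'$ and $d(x(w),x(w'))\le R_{2j}$. The last inequality forces $U=U'$. So $\cW_{2j-1}$ and $\cW_{2j}$ are both $R_{2j}$-disjoint, which suffices because $R_{2j-1}\le R_{2j}$.
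\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The wedge $X\vee Y$ has asymptotic property~C: cover $X$ using an initial segment of the scales, and cover $Y$ using the scales that follow. Now apply Theorem~\ref{thm:words} to $X\vee Y$ and pass to the subspace $X*Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}(2)]
Take the identities as base points. Reduced words identify the group $G*H$ with the metric space $G*H$. In the notation of \eqref{eq:metric}, the reduced form of $w^{-1}w'$ is $t^{-1}y^{-1}y't'$, where $y^{-1}y'$ is multiplied out if $y$ and $y'$ lie in the same factor. Hence $d(w,w')=\|w^{-1}w'\|$, and the metric is left-invariant. Its balls are finite, since the norms of letters have a positive lower bound and only finitely many letters have norm below any given number. Theorem~\ref{thm:free} therefore applies.
\end{proof}

\section{Open questions}

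Lemma~\ref{lem:heads} relies on the copies of $X$ in $*X$ being attached at single points. The proof of Theorem~\ref{thm:groups}(3) relies on the number of families covering $K$ being independent of $M$. For these reasons the following questions, both recorded in \cite[\S7]{BN}, lie beyond the arguments given here.

\begin{question}
Does Theorem~\ref{thm:groups}(2) extend to free products amalgamated over an arbitrary subgroup?
\end{question}

\begin{question}
Does Theorem~\ref{thm:groups}(3) remain true if $K$ is only assumed to have asymptotic property~C?
\end{question}

\end{document}
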